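\documentclass[onecolumn,amsmath,amssymb,nofootinbib]{revtex4}

\newcommand{\nv}{\mathrm{n}}
\newcommand{\nb}{\bar{\mathrm{n}}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\MS}{\overline{\rm MS}}

\begin{document}

\title{A note on the QCD evolution of generalized form factors at order $1/n_f^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The QCD evolution of generalized form factors is governed by triangular mixing
matrices. In the flavor non-singlet channel they are known through three loops,
while at higher orders only the leading power of the number of flavors $n_f$ has
been available. We obtain the next power, $n_f^{\ell-2}$ at $\ell$ loops, for every
$\ell$ and every spin, as a closed expression in the forward anomalous dimensions
and the $\beta$ function. It follows from the special conformal anomaly, which we
compute to all loops at order $1/n_f$ in the $\MS$ scheme. The formula is checked
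against two- and three-loop results, and new four- and five-loop coefficients are
given for the lowest form factors.
\end{abstract}

\maketitle

The moments of a generalized parton distribution (GPD, see the reviews
\cite{reviews}) are polynomials in the skewness $\xi$,
\begin{equation}
\int_{-1}^1 dX\,X^m F(X,\xi,t)
=2\sum_{i=0}^{\lfloor (m+1)/2\rfloor}A_{m+1,2i}(t)\,\xi^{2i},
\qquad m=0,1,\dots .
\label{poly}
\end{equation}
The coefficients are the generalized form factors (GFFs), now computed on the
lattice up to $m=3$ \cite{lattice}. We take a flavor non-singlet combination, such
as $u-d$, and allow both even and odd $m$. In the $\MS$ scheme the GFFs obey the
triangular system
\begin{equation}
\mu\frac{d}{d\mu}A_{m+1,2i}
=-\sum_{l=0}^{\min(i,\lfloor m/2\rfloor)}H_{m,m-2l}(a)\,A_{m+1-2l,2i-2l},
\qquad a=\frac{\alpha_s}{4\pi}.
\label{rg}
\end{equation}
The diagonal entries $H_{mm}=\gamma_m$ are the forward anomalous dimensions for
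spin $m+1$. The other entries describe the mixing with total derivatives, which is
invisible in forward kinematics.

Broniowski and Ruiz Arriola \cite{BA} wrote down the solution of Eq.~(\ref{rg}) at
leading order (LO), where the mixing is fixed by the Gegenbauer polynomials
$C^{3/2}_m$. Higher orders rest on M\"uller's observation \cite{Mueller} that the
$\ell$-loop mixing follows from the forward anomalous dimensions and the
$(\ell-1)$-loop special conformal anomaly. This gave the two-loop matrix
\cite{Mueller,BM}. The two-loop anomaly \cite{BMMS16} led to the three-loop matrix
\cite{BMMS17}, later extended to transversity \cite{MMS} and brought to a fully
analytic form \cite{JMM,CJSW}. Beyond three loops only the highest power of $n_f$
is known. It was summed to all orders in Refs.~\cite{chains,BMchain}, where it was
found to shift the index of the Gegenbauer polynomials, and it was studied for local
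operators in Ref.~\cite{MVT}.

In this note we determine the second-highest power of $n_f$ to all orders. We use
$d=4-2\epsilon$ and
\begin{equation}
\mu\frac{da}{d\mu}=-2a(\epsilon+\bar\beta),\qquad
\bar\beta=\beta_0a+\beta_1a^2+\dots,\qquad
b=\beta_0a,\qquad \beta_0=\tfrac{11}{3}C_A-\tfrac23n_f ,
\end{equation}
and count powers of $1/n_f$ at fixed $b$. Thus $\bar\beta=b+O(n_f^{-1})$ and
$H=O(n_f^{-1})$. Knowing $H$ up to $O(n_f^{-3})$ is the same as knowing the terms
$n_f^{\ell-1}$ and $n_f^{\ell-2}$ of its $\ell$-loop coefficient for every $\ell$.
All statements are understood order by order in $b$. Our results are the all-loop
anomaly, Eq.~(\ref{anomaly}), and the mixing matrix, Eqs.~(\ref{main}) and
(\ref{chi}).

We start from the conformal Ward identity for the light-ray operator \cite{BB}
\begin{equation}
{\cal O}(z_1,z_2)=\bar q(z_1\nv)\,\Lambda\,[z_1\nv,z_2\nv]\,q(z_2\nv),
\qquad \nv^2=0 ,
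\end{equation}
where the bracket is the Wilson line, $\Lambda=\gamma\cdot\nv$ in the vector case
and $\Lambda=(\gamma\cdot\nv)\gamma_\perp$ for transversity. We abbreviate
$z_{12}=z_1-z_2$, $z_+=z_1+z_2$, $\bar\tau=1-\tau$ and
$z_{12}^\tau=\bar\tau z_1+\tau z_2$. The renormalized operator is
$Z{\cal O}_{\rm bare}$ with $Z=1+Z_1/\epsilon+\dots$, and it evolves as
$\mu\,d{\cal O}/d\mu=-\HH{\cal O}$ with $\HH=2a\,\partial_aZ_1$. Normalize the gluon
field so that the coupling appears only in front of its action, and let the coupling
depend on the position, $a(x)=a(1+\omega\,\nb\cdot x)$, with $\nb^2=0$ and
$\nb\cdot\nv=1$. To first order in $\omega$ the factor $Z$ becomes
$Z+\omega\widetilde Z$, with $\widetilde Z=\widetilde Z_1/\epsilon+\dots$. The Ward
identity of Ref.~\cite{BMMS16}, in the formulation of Ref.~\cite{MMS} (Sec.~3 of
each), states that to all orders
\begin{equation}
[S_+,\HH]=0,\qquad
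S_+=S_+^{(0)}+\bar\beta z_+-[Z_1,z_+]+2\widetilde Z_1,\qquad
S_+^{(0)}=z_1^2\partial_1+z_2^2\partial_2+2z_+ .
\label{ward}
\end{equation}

To fix the normalization we recall the origin of these terms. Under a special
conformal transformation ${\cal O}_{\rm bare}$ varies with $S_+^{(0)}-\epsilon z_+$.
The action is invariant, up to BRST-exact terms, if the bare coupling is varied as a
field of dimension $2\epsilon$, which means
$\delta a(x)=2(\epsilon+\bar\beta)\,a\,\nb\cdot x$. The renormalized operator
therefore varies with
$Z(S_+^{(0)}-\epsilon z_+)Z^{-1}+2(\epsilon+\bar\beta)\widetilde ZZ^{-1}$. This
expression is finite, so it equals its part without poles,
$S_+^{(0)}-\epsilon z_+-[Z_1,z_+]+2\widetilde Z_1$. At the critical point
$\epsilon=-\bar\beta$ the coupling does not vary and the transformation is a
symmetry. The kernel $\HH$ does not depend on $\epsilon$, so the resulting
constraint applies to four-dimensional QCD.

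Our first task is to find $\widetilde Z_1$ at order $1/n_f$. Only one-loop diagrams
contribute, with the gluon line dressed by quark loops. With a single gluon line the
Ward identities are Abelian. Any part of the propagator that is a gradient at one of
its ends then drops out of the renormalization of the gauge-invariant operator. We
may thus use the Euclidean propagator $\delta_{\mu\nu}D(k)$,
\begin{equation}
D(k)=\frac{g^2}{k^2}\sum_{r\ge0}\Big(\frac b\epsilon\Big)^r
\Big[B\Big(\frac{\mu^2}{k^2}\Big)^{\epsilon}-1\Big]^r,\qquad
B=\frac{6e^{\gamma_E\epsilon}\,\Gamma(1+\epsilon)\Gamma^2(2-\epsilon)}
{\Gamma(4-2\epsilon)},
\label{chain}
\end{equation}
where $g^2=(4\pi)^{2-\epsilon}e^{\gamma_E\epsilon}\mu^{2\epsilon}a$. Note that
$1/(k^2D)-1/g^2$ does not depend on $a$. Hence, if $1/g^2$ is changed by
$-e^{iQx}/g^2$, only the classical two-gluon vertex is affected. The propagator
between the momenta $k_{1,2}=k\mp Q/2$ changes by
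\begin{equation}
\delta D_{\mu\nu}=g^{-2}D(k_1)D(k_2)\,
(k_1\cdot k_2\,\delta_{\mu\nu}-k_{2\mu}k_{1\nu}).
\end{equation}
Up to gradients, that is, terms proportional to $k_{1\mu}$ or $k_{2\nu}$, the tensor
$-k_{2\mu}k_{1\nu}$ equals $Q_\mu Q_\nu$. The scalar factors are even in $Q$.
Therefore $\delta D_{\mu\nu}=\delta_{\mu\nu}\,g^{-2}k^2D^2(k)+O(Q^2)$, and
$g^{-2}k^2D^2=a\,\partial_aD$. The term linear in $Q$ gives, in position space,
\begin{equation}
\delta D_{\mu\nu}(x,x')=\omega\,\delta_{\mu\nu}\,
\frac{\nb\cdot(x+x')}{2}\;a\,\partial_aD(x-x').
\label{mid}
\end{equation}
In other words, a chain of any length feels the coupling at its midpoint.

The chains are summed by the method of Ref.~\cite{PMP}. The term of
Eq.~(\ref{chain}) with $i$ quark loops contains the line
$g^2B^{u/\epsilon-1}\mu^{2u-2\epsilon}/(k^2)^{1-\epsilon+u}$ with
$u=(i+1)\epsilon$. A one-loop diagram with this line has the form
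$a\,\Phi(\epsilon,u)/u$, where $\Phi$ is regular at the origin. Expand $\Phi$ in
powers $u^p$. The sum $\sum_{i=0}^r(-1)^{r-i}\binom ri(i+1)^{p-1}$ equals
$(-1)^r/(r+1)$ for $p=0$ and vanishes for $1\le p\le r$, while the terms with $p>r$
have no pole in $\epsilon$. The poles of the dressed diagram are thus those of
\begin{equation}
a\sum_{r\ge0}\frac{(-b)^r}{r+1}\,\frac{\Phi(\epsilon,0)}{\epsilon^{r+1}} .
\end{equation}
Taking minus the simple pole and applying $2a\,\partial_a$, we find that the diagram
contributes $-2a\,\Phi(-b,0)$ to $\HH$. At $u=0$ and $\epsilon=-b$ the Fourier
transform of the line, multiplied by $C_F$, is $c/x^2$ with
\begin{equation}
c=4C_Fa\,\frac{\Gamma(4+2b)}{6\,\Gamma(1-b)\Gamma(1+b)\Gamma^2(2+b)}
=4C_Fa\Big[1+\frac53b-\frac13b^2+\Big(\frac13-2\zeta_3\Big)b^3+\dots\Big],
\label{cusp}
\end{equation}
which is the large-$n_f$ cusp anomalous dimension. We arrive at the following rule.
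The kernel $\HH$ is $-2$ times the residue at $u=0$ of the one-loop diagrams in
$d=4+2b$ dimensions with the gluon line $c/(x^2)^{1-u}$. Since Eq.~(\ref{mid})
already contains $a\,\partial_a$, the same rule gives $2\widetilde Z_1$ once the
weight $\nb\cdot(x+x')/2$ is inserted.

Two classes of diagrams need no calculation. In the gluon exchange between the two
quarks, and in the quark self-energy, the points $x$ and $x'$ carry the external
quark fields. The weight can be absorbed in these fields, which are arbitrary. On
the light ray this multiplies $f(z_1,z_2)=\bar q(z_1\nv)\Lambda q(z_2\nv)$ by
$z_+/2$. (For the self-energy the resulting counterterm is a local rescaling of the
quark field.) These diagrams therefore contribute to $2\widetilde Z_1$ exactly what
they contribute to $\frac12\HH z_+$. The self-energy of the Wilson line vanishes
because $\nv^2=0$.

It remains to join a quark to the point $z_{21}^v\nv$ of the Wilson line. Put
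$h=d/2=2+b$. With the quark propagator $\Gamma(h)\,\gamma\cdot x/[2\pi^h(x^2)^h]$
and the identity $\Lambda\gamma^\mu(\gamma\cdot\nv)=2\nv^\mu\Lambda$, the diagram
for the quark at $z_2$ is
\begin{equation}
\frac{c\,\Gamma(h)}{\pi^h}\,z_{12}\int_0^1\!dv\int\!d^dx\,
\frac{(\nv\cdot x)\;\bar q(z_1\nv)\Lambda q(x)}
{[(x-z_2\nv)^2]^{h}\,[(x-z_{21}^v\nv)^2]^{1-u}}
=\frac{c\,z_{12}}{2u}\int_0^1\!dv\int_0^1\!d\tau\,\bar\tau^{1+b}\,
\partial_2f(z_1,z_{21}^{v\tau})+O(u^0).
\label{vertex}
\end{equation}
Here the denominators were combined with a Feynman parameter $\tau$, whose weight at
$u=0$ is $h\bar\tau^{h-1}$. Both points lie on the light ray, so the combined
denominator is a pure power of $(x-z_{21}^{v\tau}\nv)^2$. The pole comes from the
linear term of the Taylor expansion of $q(x)$. The angular average gives $1/(2h)$,
and $\int d^dx\,(x^2)^{u-h}$ has the ultraviolet pole $\pi^h/[\Gamma(h)u]$. After
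the $v$ integration the contribution to $\HH f$ is
$c\int_0^1d\tau\,\tau^{-1}\bar\tau^{1+b}[f(z_1,z_2)-f(z_1,z_{21}^\tau)]$.

With the midpoint weight, $f(z_1,s)$ in Eq.~(\ref{vertex}) is multiplied, before the
differentiation, by
\begin{equation}
\tfrac12(s+z_{21}^v)=\tfrac12(z_1+s)-\tfrac12\bar v\,z_{12}.
\end{equation}
The first term again builds up $\frac12\HH z_+$. In the second we use
$z_{12}\partial_2f=\tau^{-1}\partial_vf$ and integrate by parts in $v$. It adds
\begin{equation}
\frac c2\,z_{12}\int_0^1\!dv\int_0^1\!d\tau\,\frac{\bar\tau^{1+b}}{\tau}\,
[f(z_1,z_{21}^{v\tau})-f(z_1,z_2)]
\end{equation}
to $2\widetilde Z_1f$. Including the mirror diagram we get
$2\widetilde Z_1=\frac12\HH z_++z_{12}\Delta_+$, and Eq.~(\ref{ward}) becomes
\begin{eqnarray}
S_+&=&S_+^{(0)}+\bar\beta z_++\frac12\HH z_+
-\frac12\int_0^a\frac{da'}{a'}\,[\HH(a'),z_+]+z_{12}\Delta_++O(n_f^{-2}),
\nonumber\\
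\Delta_+f&=&-\frac c2\int_0^1\!dv\int_0^1\!d\tau\,\frac{\bar\tau^{1+b}}{\tau}\,
\big[f(z_{12}^{v\tau},z_2)-f(z_1,z_{21}^{v\tau})\big].
\label{anomaly}
\end{eqnarray}
This is the conformal anomaly to all loops at order $1/n_f$. The operator $\Delta_+$
is the same for both choices of $\Lambda$. Its weight function expands as
$-2C_Fa\,(\bar\tau/\tau)[1+b(\ln\bar\tau+5/3)+\dots]$. The first two terms are the
one-loop anomaly and the $\beta_0$ part of the two-loop anomaly of
Refs.~\cite{BMMS16,MMS}. The two-loop term $\frac14[\HH^{(2)},z_+]$ found there is
reproduced as well.

We now pass to the moments. A homogeneous polynomial $P(X,\xi)$ defines the local
operator $P(\partial_2-\partial_1,\partial_1+\partial_2)\,{\cal O}|_{z_i=0}$, whose
matrix element is proportional to $\int dX\,PF$. Operators acting on $z_{1,2}$ then
act on $P$ by transposition, which reverses the order of products. In particular,
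$z_+\to2\partial_\xi$ and $z_{12}\to-2\partial_X$. The kernel $\HH$ becomes the
operator $HX^m=\sum_nH_{mn}\xi^{m-n}X^n$, which commutes with multiplication by
$\xi$. The generator becomes $K_\lambda+s$, where
\begin{eqnarray}
K_\lambda&=&\xi(\partial_X^2+\partial_\xi^2)+2X\partial_X\partial_\xi
+(2\lambda+1)\partial_\xi,\qquad \lambda=\tfrac32+\bar\beta(a),
\nonumber\\
s&=&\partial_\xi H-\int_0^a\frac{da'}{a'}\,[\partial_\xi,H(a')]+W+O(n_f^{-2}),
\label{Ks}
\end{eqnarray}
and $W$ is the transpose of $z_{12}\Delta_+$. For $p_m=\xi^mC_m^\lambda(X/\xi)$ the
Gegenbauer equation and the standard differentiation formulas give
\begin{equation}
K_\lambda\,\xi^{m-n}p_n=\Omega_{mn}\,\xi^{m-n-1}p_n,\qquad
\Omega_{mn}=(m-n)(m+n+2\lambda),\qquad
\partial_\xi p_m=-\sum_{n}2(n+\lambda)\,\xi^{m-n-1}p_n .
\label{geg}
\end{equation}
Unless limits are shown, the sums over $n$ from here on run through
$n=m-2,m-4,\dots\ge0$. By charge conjugation we may write
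\begin{equation}
Hp_m=\gamma_mp_m+\sum_n\gamma_{mn}\,\xi^{m-n}p_n,\qquad
s\,p_m=\sum_n\Omega_{mn}\chi_{mn}\,\xi^{m-n-1}p_n .
\label{defs}
\end{equation}
Apply $[K_\lambda+s,H]=0$ to $p_m$ and use $K_\lambda p_m=0$. This gives
$\sum_n\Omega_{mn}\gamma_{mn}\xi^{m-n-1}p_n=-[s,H]p_m$. Both $s$ and $H$ are of
order $1/n_f$, so $\gamma_{mn}=O(n_f^{-2})$, which is the known leading result
\cite{chains,BMchain}. We may then keep only the diagonal part of $H$ in the
commutator, and obtain
\begin{equation}
\gamma_{mn}=-(\gamma_m-\gamma_n)\,\chi_{mn}+O(n_f^{-3}).
\label{off}
\end{equation}

The coefficients $\chi_{mn}$ are needed only at leading order. In them we may set
$\lambda=3/2+b$ and use the large-$n_f$ anomalous dimensions \cite{Gracey}
\begin{equation}
\gamma_m=c\,\Big[2\psi(m+2+b)-2\psi(2+b)+\frac{1+b}{2+b}
-\frac{\nu^2}{(m+1+b)(m+2+b)}\Big]+O(n_f^{-2}),
\label{forward}
\end{equation}
where $\psi$ is the digamma function, $\nu=1+b$ in the vector case and $\nu=b$ for
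transversity. We take the three terms of $s$ in turn. By Eq.~(\ref{geg}), the first
contributes $-2(n+\lambda)\gamma_m/\Omega_{mn}$ to $\chi_{mn}$.

In the second term $H(a')$ is diagonal in a different basis, the one with the index
$\lambda'=3/2+b'$, where $b'=\beta_0a'$. Put $\eta=b-b'$. At leading order $H(a')$
commutes with $K_{\lambda'}=K_\lambda-2\eta\,\partial_\xi$, so that
$[\partial_\xi,H(a')]\,p_m=K_\lambda H(a')p_m/(2\eta)$. The contribution to
$\chi_{mn}$ is thus $-\int_0^a da'/(2\eta a')$ times the coefficient of
$\xi^{m-n}p_n$ in $H(a')p_m$. To find this coefficient we go to the basis
$C^{\lambda'}$, multiply by the eigenvalues and return, using twice the connection
formula \cite{DLMF}
\begin{equation}
C_m^\lambda=\sum_{i=0}^{\lfloor m/2\rfloor}
\frac{(m-2i+\lambda')\,(\lambda)_{m-i}\,(\lambda-\lambda')_i}
{i!\,(\lambda')_{m-i+1}}\;C^{\lambda'}_{m-2i},
\label{conn}
\end{equation}
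where $(\cdot)_i$ is the Pochhammer symbol. The outcome is the integral in
Eq.~(\ref{chi}) below.

For the third term set $\xi=1$, $y=(1-X)/2$ and $\sigma=\lambda-1/2$. After the
transposition the integrand of Eq.~(\ref{anomaly}) is a total derivative in $v$, and
\begin{equation}
WP(y)=-\frac c2\int_0^1d\tau\,\frac{\bar\tau^{\sigma}}{\tau^2}
\Big[\frac{P(y)-P(\bar\tau y)}{y}+\frac{P(y)-P(y+\tau\bar y)}{\bar y}\Big].
\label{W}
\end{equation}
Insert a factor $\tau^\rho$, $\rho\to0$, to treat the two terms separately. For
$P=y^k$ the first one involves the Euler integral
\begin{equation}
\int_0^1d\tau\,\tau^{\rho-2}\,\bar\tau^\sigma(1-\bar\tau^k)
=-(\sigma+k)\,U_k+k\Big[\frac1\rho+1-\gamma_E-\psi(\sigma+1)\Big]+O(\rho),
\end{equation}
with $U_k=\psi(\sigma+k+1)-\psi(\sigma+1)$. The part proportional to $k$ represents
$dP/dy$ and cancels against the second term. Hence $W$ is $c/2$ times the sum of
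$(\partial_y+\sigma/y)\,U$ and its mirror image under $y\leftrightarrow\bar y$,
where $Uy^k=U_ky^k$. For even $m-n$ the two give equal contributions.

The Gegenbauer operator $J=-y\bar y\,\partial_y^2-(\sigma+1)(1-2y)\partial_y$ has
the eigenfunctions $C_m\equiv C_m^\lambda(1-2y)$ and the eigenvalues
$m(m+2\lambda)$. From $Jy^k=k(k+2\lambda)y^k-k(k+\sigma)y^{k-1}$ we find
$[J,U]=-\partial_y$. Since $-\partial_yC_m=\sum'_k4(k+\lambda)C_k$, it follows that
\begin{equation}
UC_m=U_mC_m-{\sum_k}'\,\frac{4(k+\lambda)}{\Omega_{mk}}\,C_k ,
\label{U}
\end{equation}
where the prime means $k=m-1,m-3,\dots\ge0$. The left-hand side vanishes at $y=0$.
Each $C_k$ on the right, including $C_m$, may therefore be replaced by $C_k-N_k$,
with $N_k=C_k^\lambda(1)=(2\lambda)_k/k!$. Next,
\begin{equation}
\Big(\partial_y+\frac\sigma y\Big)(C_k-N_k)
=\sum_{n=0}^{k-1}2(n+\lambda)\Big[(-1)^{k-n}-\frac{N_k}{N_n}\Big]C_n .
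\label{div}
\end{equation}
To prove this, note that $I=\int_0^1dy\,(y\bar y)^\sigma C_k/y$ does not depend on
$k$, by the Pfaff--Saalsch\"utz sum, and that the norm is
$\int_0^1dy\,(y\bar y)^\sigma C_n^2=\sigma N_nI/[2(n+\lambda)]$. For $n<k$ the
polynomial $(C_n-N_n)/y$ is orthogonal to $C_k$, so
$\int_0^1dy\,(y\bar y)^\sigma C_n(C_k-N_k)/y=(N_n-N_k)I$. Adding the expansion of
$\partial_yC_k$ gives Eq.~(\ref{div}). We insert it in Eq.~(\ref{U}) and use
$UC_m|_{y=0}=0$ once more, to trade the terms with $N_k$, $k>n$, for those with
$k<n$. The result is
\begin{equation}
WC_m=\sum_n2(n+\lambda)\,c\,R_{mn}C_n,\qquad
R_{mn}=U_m+{\sum_{k>n}}'\,\frac{4(k+\lambda)}{\Omega_{mk}}
-{\sum_{k<n}}'\,\frac{4(k+\lambda)}{\Omega_{mk}}\,\frac{N_k}{N_n}.
\label{R}
\end{equation}

Collecting the three terms and returning to the powers of $X$, we obtain the mixing
matrix of Eq.~(\ref{rg}),
\begin{equation}
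H_{mn}=\sum_kE_{mk}\,\gamma_k\,(E^{-1})_{kn}
-\sum_{k>j}E_{mk}\,(\gamma_k-\gamma_j)\,\chi_{kj}\,(E^{-1})_{jn}+O(n_f^{-3}).
\label{main}
\end{equation}
The indices $k$ and $j$ lie between $n$ and $m$ and have the same parity as $m$. The
matrices relating powers and Gegenbauer polynomials are
\begin{equation}
E_{m,m-2i}=\frac{m!\,(m-2i+\lambda)}{2^m\,i!\,(\lambda)_{m-i+1}},\qquad
(E^{-1})_{m,m-2i}=\frac{(-1)^i\,2^{m-2i}(\lambda)_{m-i}}{i!\,(m-2i)!},
\end{equation}
and, for $m-n=2l>0$,
\begin{eqnarray}
\frac{\chi_{mn}}{n+\lambda}&=&\frac{2\,(cR_{mn}-\gamma_m)}{(m-n)(m+n+2\lambda)}
\nonumber\\
&&-\int_0^a\frac{da'}{a'}\sum_{i=0}^{l}
\frac{(\eta)_i\,(-\eta)_{l-i}}{2\eta\;i!\,(l-i)!}\;
\frac{(m-2i+\lambda')\,(\lambda+m-l-i+1)_{l-1}}{(\lambda'+m-l-i)_{l+1}}\;
\gamma_{m-2i}(a').
\label{chi}
\end{eqnarray}
The integrand is regular at $\eta=0$, as each product $(\eta)_i(-\eta)_{l-i}$
contains a factor of $\eta$. In the first sum of Eq.~(\ref{main}) one must use
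$\lambda=3/2+\bar\beta$ through order $1/n_f$ and $\gamma_k$ through order
$1/n_f^2$. The second sum is given in closed form by Eqs.~(\ref{cusp}),
(\ref{forward}), (\ref{R}) and (\ref{chi}).

The evolution of the GFFs now takes finitely many quadratures. With the evolution
ratios $L_{m+1}(\mu,\mu')=\exp(-\int_{\mu'}^\mu\gamma_m\,d\ln\mu'')$ and the initial
values $A^0=A(\mu_0)$,
\begin{equation}
A_{m+1,2i}(\mu)=L_{m+1}(\mu,\mu_0)A^0_{m+1,2i}
-\sum_{l\ge1}\int_{\mu_0}^\mu\frac{d\mu'}{\mu'}\,
L_{m+1}(\mu,\mu')\,H_{m,m-2l}(a(\mu'))\,A_{m+1-2l,2i-2l}(\mu'),
\end{equation}
where only lower form factors occur under the integral. For the moments currently
accessible on the lattice this reads, with $L_n=L_n(\mu,\mu_0)$,
\begin{eqnarray}
&&A_{n0}=L_nA^0_{n0},\qquad A_{22}=L_2A^0_{22},\qquad
A_{32}=L_3A^0_{32}+M_2A^0_{10},\nonumber\\
&&A_{42}=L_4A^0_{42}+M_3A^0_{20},\qquad A_{44}=L_4A^0_{44}+M_3A^0_{22},\nonumber\\
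&&M_m=\int_{\mu_0}^\mu d\mu'\,\kappa_m(a(\mu'))\,
\frac{\partial}{\partial\mu'}\big[L_{m+1}(\mu,\mu')L_{m-1}(\mu',\mu_0)\big].
\label{low}
\end{eqnarray}
Here we have put $H_{m,m-2}=-(\gamma_m-\gamma_{m-2})\kappa_m$. Equation
(\ref{main}) gives, up to $O(n_f^{-2})$,
\begin{equation}
\kappa_m=\frac{m(m-1)}{2}\Big[\frac1{2m+1+2\bar\beta}
+\frac{cR_{m,m-2}-\gamma_m}{(2m+1+2b)^2}
+\frac1{2m+1+2b}\int_0^a\frac{da'}{a'}\,
\frac{\gamma_m(a')-\gamma_{m-2}(a')}{2m+1+2b'}\Big].
\label{kappa}
\end{equation}
Since $\bar\beta$ is known to all loops at order $1/n_f$ \cite{Graceybeta}, nothing
in Eq.~(\ref{kappa}) is left undetermined. At $a=0$ we have
$\kappa_m=\frac15,\frac37,\frac23,\frac{10}{11}$ for $m=2,3,4,5$ and
$M_m=\kappa_m(L_{m-1}-L_{m+1})$, which is the LO solution of Ref.~\cite{BA}.

The two lowest cases involve $R_{20}=(5+2b)/(2+b)$ and
$R_{31}=2+1/(2+b)+2/(9+3b)$. For the vector operators $\gamma_0=0$ and, at leading
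order, $\gamma_2=2c\,(5+2b)^2/[(2+b)(3+b)(4+b)]$. We find
\begin{eqnarray}
\kappa_2&=&\frac1{5+2\bar\beta}+\frac1{5+2b}\Big[\frac{c\,(1+b)}{(3+b)(4+b)}
+\int_0^a\frac{da'}{a'}\,\frac{2c(a')\,(5+2b')}{(2+b')(3+b')(4+b')}\Big]
\nonumber\\
&=&\frac1{5+2\bar\beta}+C_Fa\Big[\frac25+\frac{257}{1800}\,b
-\frac{14401}{81000}\,b^2
+\Big(\frac{1822039}{12960000}-\frac3{10}\zeta_3\Big)b^3+\dots\Big],
\nonumber\\
\kappa_3&=&\frac3{7+2\bar\beta}+C_Fa\Big[\frac{50}{147}+\frac{131629}{617400}\,b
-\frac{1606319}{21609000}\,b^2+\dots\Big].
\label{k23}
\end{eqnarray}

Fixed-order results are usually quoted in the basis $C^{3/2}_m$. We denote by
$\gamma^G_{mn}$ the matrix defined as in Eq.~(\ref{defs}), but with $\lambda=3/2$.
Then
\begin{equation}
\gamma^G_{20}=\frac{15}2\,\gamma_2\Big(\frac15-\kappa_2\Big),\qquad
\gamma^G_{31}=\frac{35}6\,(\gamma_3-\gamma_1)\Big(\frac37-\kappa_3\Big).
\label{G}
\end{equation}
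For three colors we need $\beta_1=-\frac{38}3n_f+\dots$,
$\beta_2=\frac{325}{54}n_f^2+\dots$, $\beta_3=\frac{1093}{729}n_f^3+\dots$
\cite{beta4}, and \cite{moments}
\begin{eqnarray}
\gamma_2&=&\frac{100}9a+\Big(\frac{34450}{243}-\frac{830}{81}n_f\Big)a^2
-\Big[\frac{2569}{729}n_f^2+\Big(\frac{967495}{4374}
+\frac{4000}{27}\zeta_3\Big)n_f+\dots\Big]a^3
\nonumber\\
&&+\Big[\Big(\frac{1600}{243}\zeta_3-\frac{23587}{13122}\Big)n_f^3
+\Big(\frac{3466612}{19683}+\frac{24400}{81}\zeta_3
-\frac{4000}{27}\zeta_4\Big)n_f^2+\dots\Big]a^4+O(a^5),
\nonumber\\
\gamma_3-\gamma_1&=&\frac{308}{45}a
+\Big(\frac{768638}{10125}-\frac{13742}{2025}n_f\Big)a^2
\nonumber\\
&&-\Big[\frac{160277}{91125}n_f^2+\Big(\frac{34287919}{303750}
+\frac{2464}{27}\zeta_3\Big)n_f+\dots\Big]a^3+O(a^4),
\end{eqnarray}
where the dots stand for lower powers of $n_f$. The coefficients of $a^2$ and $a^3$
in Eq.~(\ref{G}) are
\begin{eqnarray}
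&&\gamma^{G(2)}_{20}=-\frac{40}9n_f+\frac{260}9,\qquad\quad\;
\gamma^{G(3)}_{20}=\frac{236}{81}n_f^2-\frac{28700}{243}n_f+\dots,
\nonumber\\
&&\gamma^{G(2)}_{31}=-\frac{88}{27}n_f+\frac{8668}{243},\qquad\;\;
\gamma^{G(3)}_{31}=\frac{3172}{1215}n_f^2-\frac{5762188}{54675}n_f+\dots .
\end{eqnarray}
To test Eq.~(\ref{chi}) also for $l=2$ we use
$\gamma_4=\frac{728}{45}a+(\frac{662846}{3375}-\frac{31132}{2025}n_f)a^2+O(a^3)$
and find $\gamma^{G(3)}_{40}=\frac{1316}{2025}n_f^2-\frac{1279108}{30375}n_f+\dots$.
All these values agree with Ref.~\cite{BMMS17}. The next orders are
\begin{eqnarray}
\gamma^{G(4)}_{20}&=&\frac{1594}{729}\,n_f^3
+\Big(\frac{759481}{6561}+\frac{1600}{27}\zeta_3\Big)n_f^2+\dots,
\nonumber\\
\gamma^{G(4)}_{31}&=&\frac{72982}{54675}\,n_f^3
+\Big(\frac{4632647}{54675}+\frac{3520}{81}\zeta_3\Big)n_f^2+\dots,
\nonumber\\
\gamma^{G(5)}_{20}&=&\Big(\frac{8543}{6561}-\frac{640}{243}\zeta_3\Big)n_f^4
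-\Big(\frac{9202175}{236196}+\frac{23680}{243}\zeta_3
-\frac{1600}{27}\zeta_4\Big)n_f^3+\dots .
\label{new}
\end{eqnarray}
The first term in each line belongs to the known leading series
\cite{chains,BMchain,MVT}. The second term, as far as we know, is new.

The same orders are available for all spins. Because $\lambda-3/2$ and $\chi_{mn}$
vanish at $a=0$, the off-diagonal entries $\gamma^G_{mn}$ at $\ell$ loops require the
forward anomalous dimensions only through $\ell-1$ loops. In the vector case their
four-loop $n_f^2$ terms are known for general spin \cite{Davies,GMSY}. Equation
(\ref{main}) therefore fixes the $n_f^2$ part of the entire four-loop matrix and the
$n_f^3$ part of all off-diagonal five-loop entries $\gamma^G_{mn}$. At still higher
orders the only missing input is the forward anomalous dimension at order $1/n_f^2$,
which we have not computed.

In conclusion, the mixing of non-singlet GFFs with total derivatives is determined to
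all loops through order $1/n_f^2$. The result covers the vector and transversity
operators, and with an anticommuting $\gamma_5$ also the axial-vector ones. It is a
statement about operators, so it holds for any target and for the moments of meson
distribution amplitudes. We have not treated the flavor-singlet channel, nor the
powers $n_f^{\ell-3}$ and lower, which require the anomaly at order $1/n_f^2$. For
physical values of $n_f$ these omitted powers need not be small. The terms in
Eq.~(\ref{new}) are exact parts of the four- and five-loop coefficients rather than
estimates of their size, and they provide a test for any future complete calculation.

\end{document}
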